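\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DT}{\operatorname{DT}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Uncoupled Riemann-Hilbert problems and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bridgeland's theorem that the Riemann-Hilbert problem of a finite, uncoupled, integral BPS structure is uniquely solved by a product of gamma functions. The logarithm of the solution is a single integral, whose jumps are residues, and whose behaviour at both $0$ and $\infty$ follows from one elementary inequality. Neither Stirling's formula nor the reflection formula is used.
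\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Riemann-Hilbert problem which Bridgeland \cite{Br} attached to a BPS structure, the numerical data that Donaldson-Thomas theory extracts from a stability condition. His main theorem \cite[Theorems 3.2 and 5.3]{Br} says that for a finite, uncoupled, integral structure, and a suitable constant term, the problem has exactly one solution, and that this solution is a product of gamma functions. Our aim is to give a simpler proof of this result (Theorem \ref{main}).

The original proof begins with the double of the A$_1$ structure, and matches each condition of the problem with a separate property of the gamma function. The jumps come from the reflection formula and a comparison of branches of the logarithm. The limit at $0$ comes from Stirling's expansion, in sectors reaching arbitrarily close to the negative real axis. The growth at $\infty$ comes from the pole at the origin. The general case is then assembled by superposition, with the jumps checked one ray at a time. Barbieri's extension to other constant terms \cite{Ba} also draws on the reflection formula and Stirling's expansion.

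We instead treat all finite, uncoupled structures at once. In the notation of Section \ref{defs}, the solution attached to a non-active ray $r$ is an integral along that same ray:
\begin{equation}\label{formula}
Y_{r,\beta}(t)=\exp\bigg(\frac{1}{2\pi i}\int_r \log(1-e^{-s/t})\,R_\beta(s)\,ds\bigg),\qquad
R_\beta(s)=\sum_{\gamma\text{ active}}\frac{\Omega(\gamma)\pair{\gamma}{\beta}}{s-Z(\gamma)}.
\end{equation}
The BPS structure enters only through the rational function $R_\beta$. The jump across any sector is given by the residue theorem, and every estimate we need for this integral comes from $e^y\geq 1+y$. Existence and uniqueness thus involve no special functions, and no integrality assumption. The gamma function appears only when we evaluate the integral, which it suffices to do for positive real arguments. For this we use nothing about $\Gamma(w)$ except Euler's definition of it as a limit, and its holomorphy away from $\bR_{\leq 0}$.

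The ingredients have a history. Up to conventions, the substitution $t'=Z(\gamma)t/s$ turns the terms of \eqref{formula} into the Cauchy integrals along active rays of Gaiotto, Moore and Neitzke \cite{GMN}, in the conformal limit of Gaiotto \cite{G}. These were expressed through gamma functions in \cite[Section 3]{G}, by Alexandrov and Pioline \cite[Appendix C]{AP}, and in \cite[Section 3]{Ba}, where their discontinuities are also found by a contour argument. Closest in form to \eqref{formula} is the work of Bridgeland and Tulli \cite{BT}, who integrate the same kernel along rays to solve a weak Riemann-Hilbert problem arising from elliptic Calabi-Yau threefolds. Obtaining jumps by rotating a ray is standard in Borel summation; see Iwaki and Kidwai \cite{IK} for Borel sums in the present context. Our contribution is to arrange these ideas into a complete and elementary proof of the full theorem, in which all three conditions are read off from the integral on entire half-planes. The uniqueness argument is that of \cite{Br}, which we reproduce in condensed form.

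\subsection*{Plan of the paper}
Section \ref{defs} recalls the definitions and states the theorem. Uniqueness and existence are proved in Section \ref{solution}, and the integral is evaluated in Section \ref{gamma}. Logarithms and powers always take their principal values.

\section{BPS structures and the Riemann-Hilbert problem}\label{defs}

In this section we fix notation, following \cite[Sections 2 and 4]{Br}, and state the result.

\subsection{Terminology}
A finite BPS structure $(\Gamma,Z,\Omega)$ is a finite-rank lattice $\Gamma$ with an integer-valued skew form $\pair{-}{-}$, together with a homomorphism $Z\colon\Gamma\to\bC$ and a finitely supported function $\Omega\colon\Gamma\to\bQ$ satisfying $\Omega(-\gamma)=\Omega(\gamma)$. The classes with $\Omega(\gamma)\neq0$ are called active, and are required to have $Z(\gamma)\neq 0$; this is what the support property amounts to in the finite case. The corresponding rays $\bR_{>0}\cdot Z(\gamma)$ are also called active. Sums and products over $\gamma$ will always run over active classes. The structure is uncoupled if $\pair{\gamma}{\gamma'}=0$ whenever $\gamma$ and $\gamma'$ are active, and integral if $\Omega$ takes values in $\bZ$.

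The twisted torus
\[\bT=\{g\colon\Gamma\to\bC^* : g(\alpha+\beta)=(-1)^{\pair{\alpha}{\beta}}g(\alpha)g(\beta)\}\]
is a torsor for $\bT_+=\Hom(\Gamma,\bC^*)$. It carries the functions $x_\beta(g)=g(\beta)$ and the Poisson bracket $\{x_\alpha,x_\beta\}=\pair{\alpha}{\beta}\,x_\alpha x_\beta$.

\subsection{BPS automorphisms}
Fix a finite, uncoupled BPS structure, and let $\Delta\subset\bC^*$ be a sector of angle less than $\pi$. By definition, $\bS(\Delta)$ is the composite, in anti-clockwise order, of the time 1 flows of the Hamiltonians
\[\DT(\ell)=-\sum_{Z(\gamma)\in\ell}\Omega(\gamma)\sum_{n\geq1}\frac{x_\gamma^n}{n^2}\]
belonging to the active rays $\ell\subset\Delta$. We compute it as in \cite[Section 2.5]{KS}. On the open set $U_\Delta\subset\bT$ where $|x_\gamma|<1$ for all active $\gamma$ with $Z(\gamma)\in\Delta$, the flow equation is
\[\dot x_\beta=\{\DT(\ell),x_\beta\}=x_\beta\sum_{Z(\gamma)\in\ell}\Omega(\gamma)\pair{\gamma}{\beta}\log(1-x_\gamma).\]
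This vanishes for active $\beta$. The sum is therefore constant along each of the flows, so that on $U_\Delta$
\begin{equation}\label{S}
\bS(\Delta)^*(x_\beta)=x_\beta\prod_{Z(\gamma)\in\Delta}(1-x_\gamma)^{\Omega(\gamma)\pair{\gamma}{\beta}}.
\end{equation}

\subsection{Statement of the result}
Write $\bH_r$ for the open half-plane centred on a ray $r$. The following is \cite[Problem 4.3]{Br}.

\begin{problem}\label{RH}
Given $\xi\in\bT$, find holomorphic maps $X_r\colon\bH_r\to\bT$, one for each non-active ray $r$, with the properties below. We put $X_{r,\beta}=x_\beta\circ X_r$.
\begin{itemize}
\item[(RH1)] If $\Delta$ is a sector of angle less than $\pi$, running clockwise from a non-active ray $r_-$ to a non-active ray $r_+$, then $X_{r_+}(t)=\bS(\Delta)(X_{r_-}(t))$ for all small $t\in\bH_{r_-}\cap\bH_{r_+}$.
\item[(RH2)] For all $r$ and $\beta$, we have $e^{Z(\beta)/t}X_{r,\beta}(t)\to\xi(\beta)$ as $t\to0$ in $\bH_r$.
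\item[(RH3)] For all $r$ and $\beta$, there is a $k>0$ with $|t|^{-k}<|X_{r,\beta}(t)|<|t|^k$ for all large $t\in\bH_r$.
\end{itemize}
\end{problem}

Giving $X_r$ is the same as giving the map $Y_r\colon\bH_r\to\bT_+$ whose components are defined by
\begin{equation}\label{XY}
X_{r,\beta}(t)=\xi(\beta)\,e^{-Z(\beta)/t}\,Y_{r,\beta}(t).
\end{equation}
We also introduce the holomorphic function
\[\Lambda(w)=\frac{e^w\,\Gamma(w)}{\sqrt{2\pi}\,w^{w-\frac12}},\qquad w\in\bC\setminus\bR_{\leq0}.\]

\begin{thm}\label{main}
Take a finite, uncoupled BPS structure, and a point $\xi\in\bT$ with $\xi(\gamma)=1$ for every active class $\gamma$. Then Problem \ref{RH} has exactly one solution, namely \eqref{formula}. When the structure is integral, this solution is
\begin{equation}\label{product}
Y_{r,\beta}(t)=\prod_{Z(\gamma)\in i\bH_r}\Lambda\bigg(\frac{Z(\gamma)}{2\pi i t}\bigg)^{\Omega(\gamma)\pair{\beta}{\gamma}}.
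\end{equation}
\end{thm}

\section{Solution by residues}\label{solution}

In this section we prove the first assertion of Theorem \ref{main}.

\subsection{Uniqueness}\label{unique}
We argue as in \cite[Section 4.5]{Br}. Let $X$ and $X'$ be two solutions, and first take $\beta$ active. The product in \eqref{S} is then $1$, so by (RH1) and the identity theorem the ratios $X'_{r,\beta}/X_{r,\beta}$ glue to a holomorphic function $q\colon\bC^*\to\bC^*$. Finitely many of the half-planes $\bH_r$ cover $\bC^*$, so (RH2) and (RH3) show that $q$ extends to an entire function of polynomial growth with $q(0)=1$. Thus $q$ is a polynomial without roots, and $q=1$.

Now let $\beta$ be arbitrary. The product in \eqref{S} involves only the functions $x_\gamma$ with $\gamma$ active, so it takes the same value on $X$ and $X'$. Hence the ratios glue again, and $q=1$ as before.

\subsection{Integrals along rays}
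Let $R(s)$ be a rational function with only simple poles, which is regular at $0$ and is $O(s^{-2})$ at $\infty$. For a ray $r$ containing no pole, oriented away from $0$, put
\[I_r(R;t)=\frac{1}{2\pi i}\int_r\log(1-e^{-s/t})\,R(s)\,ds,\qquad t\in\bH_r.\]

\begin{lemma}\label{ray}
The function $I_r(R;t)$ is holomorphic on $\bH_r$, and has the following properties.
\begin{itemize}
\item[(a)] If $\Delta$ is a sector of angle less than $\pi$, running clockwise from $r_-$ to $r_+$, with no poles on its boundary, then for $t\in\bH_{r_-}\cap\bH_{r_+}$
\[I_{r_+}(R;t)-I_{r_-}(R;t)=\sum_{z\in\Delta}\operatorname{Res}_{z}(R)\cdot\log(1-e^{-z/t}).\]
\item[(b)] In the half-plane $\bH_r$ we have $I_r(R;t)\to0$ as $t\to0$, and $I_r(R;t)=O(\log|t|)$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the angle between $s$ and $t$ is at most $\frac\pi2-\delta$, where $\delta>0$, and set $T=|t|/\sin\delta$. Then $y=\Re(s/t)\geq|s|/T$. The logarithmic series and the inequality $e^y-1\geq y$ give
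\begin{equation}\label{bound}
|\log(1-e^{-s/t})|\leq-\log(1-e^{-y})=\log\Big(1+\frac{1}{e^y-1}\Big)\leq\log\Big(1+\frac{T}{|s|}\Big).
\end{equation}
Outside a neighbourhood of the poles we also have $|R(s)|\leq C/(1+|s|^2)$. The integral therefore converges locally uniformly in $t$, and is holomorphic.

Part (a) is the residue theorem for $\Delta$, whose boundary runs out along $r_+$ and back along $r_-$. Indeed, for fixed $t$ the bound \eqref{bound} holds throughout $\Delta$ with a single $\delta$, so the integral over an arc of radius $\rho$ tends to $0$ both as $\rho\to0$ and as $\rho\to\infty$.

For (b), choose $0<\delta<\frac\pi4$ so that no pole lies within an angle $\delta$ of $r$. Each $t\in\bH_r$ makes an angle of at most $\frac\pi2-\delta$ with one of the two rays $e^{\pm i\delta}r$, and by (a) we may integrate along that ray instead. Hence, with $C$ independent of $t$,
\[|I_r(R;t)|\leq C\int_0^\infty\log\Big(1+\frac{T}{x}\Big)\frac{dx}{1+x^2}.\]
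This tends to $0$ with $T$, by dominated convergence. It is $O(\log T)$ as $T\to\infty$, because $1+T/x\leq T(1+1/x)$ for $T\geq1$.
\end{proof}

\subsection{Existence}
Let $r$ be a non-active ray. For each active $\gamma$, exactly one of the points $\pm Z(\gamma)$ lies in $i\bH_r$. Pairing $\gamma$ with $-\gamma$ gives
\begin{equation}\label{paired}
R_\beta(s)=\sum_{Z(\gamma)\in i\bH_r}\Omega(\gamma)\pair{\beta}{\gamma}\cdot\frac{2Z(\gamma)}{Z(\gamma)^2-s^2},
\end{equation}
so Lemma \ref{ray} applies to $R_\beta$. As $R_\beta$ is additive in $\beta$, the functions $Y_{r,\beta}(t)=\exp I_r(R_\beta;t)$ of \eqref{formula} are the components of a holomorphic map $\bH_r\to\bT_+$. Define $X_r$ by \eqref{XY}.

Conditions (RH2) and (RH3) follow by exponentiating Lemma \ref{ray}(b). Exponentiating part (a) gives
\[X_{r_+,\beta}(t)=X_{r_-,\beta}(t)\prod_{Z(\gamma)\in\Delta}(1-e^{-Z(\gamma)/t})^{\Omega(\gamma)\pair{\gamma}{\beta}},\qquad t\in\bH_{r_-}\cap\bH_{r_+}.\]
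For active $\gamma$ we have $R_\gamma=0$ and $\xi(\gamma)=1$, so $X_{r_-,\gamma}(t)=e^{-Z(\gamma)/t}$. Thus $X_{r_-}(t)\in U_\Delta$, and by \eqref{S} the last display is (RH1).

\section{The product of gamma functions}\label{gamma}

In this section we complete the proof of Theorem \ref{main} by evaluating \eqref{formula}.

\subsection{A real integral}
After an integration by parts, the next lemma is the real case of Binet's second formula \cite[Section 12.32]{WW}. We include a proof, based on the classical Abel--Plana contour, so that the argument rests only on Euler's limit \cite[Section 12.11]{WW}
\begin{equation}\label{euler}
\Gamma(w)=\lim_{n\to\infty}\frac{(n-1)!\,n^w}{w(w+1)\cdots(w+n-1)}.
\end{equation}

\begin{lemma}\label{binet}
For real $w>0$ we have $\Lambda(w)=e^{\mu(w)}$, where
\[\mu(w)=-\frac1\pi\int_0^\infty\log(1-e^{-2\pi wu})\,\frac{du}{1+u^2}.\]
\end{lemma}

\begin{proof}
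We must show that the continuous function $f(w)=\sqrt{2\pi}\,w^{w-\frac12}e^{\mu(w)-w}$ equals $\Gamma(w)$. Putting $v=iwu$ gives
\[\mu(w)=-\frac1\pi\Im\int_0^{i\infty}\log(1-e^{2\pi iv})\,\frac{dv}{v+w}.\]
Replacing $w$ by $w+1$ has the same effect as translating the contour by $1$. Apply Cauchy's theorem to the half-strip between the two contours, noting that the integrand decays exponentially and has only logarithmic singularities at the corners. On the base $0<v<1$ we have $\arg(1-e^{2\pi iv})=\pi(v-\frac12)$, so
\[\mu(w)-\mu(w+1)=\int_0^1\frac{\frac12-v}{v+w}\,dv=\Big(w+\frac12\Big)\log\Big(1+\frac1w\Big)-1.\]
This says that $f(w+1)=wf(w)$.

As $w$ decreases to $0$, monotone convergence and the symmetry $u\mapsto1/u$ give
\[\mu(w)+\frac12\log(2\pi w)=-\frac1\pi\int_0^\infty\log\Big(\frac{1-e^{-2\pi wu}}{2\pi w}\Big)\frac{du}{1+u^2}\longrightarrow-\frac1\pi\int_0^\infty\frac{\log u}{1+u^2}\,du=0.\]
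Hence $f(1)=\lim_{w\to0}wf(w)=1$, and $f(n)=(n-1)!$. Finally, $\mu$ tends to $0$ at $+\infty$ by dominated convergence, so as $n\to\infty$
\[f(w)\cdot\frac{w(w+1)\cdots(w+n-1)}{(n-1)!\,n^w}=\frac{f(w+n)}{f(n)\,n^w}=\Big(1+\frac wn\Big)^{n+w-\frac12}e^{\mu(w+n)-\mu(n)-w}\longrightarrow1.\]
Comparing with \eqref{euler} gives $f(w)=\Gamma(w)$.
\end{proof}

\subsection{Evaluation of the solution}
By \eqref{paired} and linearity, formula \eqref{product} will follow once we show that
\begin{equation}\label{single}
\exp I_r\Big(\frac{2z}{z^2-s^2}\,;t\Big)=\Lambda\Big(\frac{z}{2\pi it}\Big),\qquad z\in i\bH_r,\quad t\in\bH_r.
\end{equation}
Since $z/i$ and $t$ lie in the same open half-plane, $w=z/2\pi it$ avoids $\bR_{\leq0}$, and both sides are holomorphic in $t$. We may therefore assume that $t$ lies on the ray $r_0\subset\bH_r$ through $z/i$, so that $w>0$. The poles $\pm z$ are perpendicular to $r_0$, whereas $r$ makes an angle of less than $\frac\pi2$ with it. By Lemma \ref{ray}(a) we can thus integrate along $r_0$ in place of $r$. The substitution $s=uz/i$ now turns the integral into $\mu(w)$, and \eqref{single} is Lemma \ref{binet}. This proves Theorem \ref{main}.\qed

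\begin{remarks}
(i) In \cite[Theorem 3.2]{Br} the result is phrased in terms of a single piecewise holomorphic map. This map is $X(t)=X_r(t)$ with $r=\bR_{>0}\cdot t$, and the condition $Z(\gamma)\in i\bH_r$ in \eqref{product} becomes $\Im(Z(\gamma)/t)>0$. The argument of Section \ref{unique} gives uniqueness in that formulation too, since the ratio of two functions with the same jumps extends holomorphically across the active rays.

\smallskip
(ii) The two classical facts which are the input to the proof in \cite{Br} are consequences of this one. In view of \eqref{single}, Lemma \ref{ray}(a) yields the reflection formula in the form $\Lambda(w)\Lambda(-w)=(1-e^{-2\pi iw})^{-1}$ for $\Im w<0$. Lemma \ref{ray}(b) yields Stirling's formula, that $\Lambda(w)\to1$ as $w\to\infty$ in any sector $|\arg w|\leq\pi-\delta$.
\end{remarks}

\begin{thebibliography}{9}

\bibitem{AP} S. Alexandrov and B. Pioline, \emph{Heavenly metrics, BPS indices and twistors}, arXiv:2104.10540.

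\bibitem{Ba} A. Barbieri, \emph{A Riemann-Hilbert problem for uncoupled BPS structures}, arXiv:1802.07655.

\bibitem{Br} T. Bridgeland, \emph{Riemann-Hilbert problems from Donaldson-Thomas theory}, arXiv:1611.03697.

\bibitem{BT} T. Bridgeland and I. Tulli, \emph{Resurgence and Riemann-Hilbert problems for elliptic Calabi-Yau threefolds}, arXiv:2407.06974.

\bibitem{G} D. Gaiotto, \emph{Opers and TBA}, arXiv:1403.6137.

\bibitem{GMN} D. Gaiotto, G. Moore and A. Neitzke, \emph{Four-dimensional wall-crossing via three-dimensional field theory}, Comm. Math. Phys. 299 (2010), 163--224.

\bibitem{IK} K. Iwaki and O. Kidwai, \emph{Topological recursion and uncoupled BPS structures II: Voros symbols and the $\tau$-function}, arXiv:2108.06995.

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

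\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A course of modern analysis}, 4th edition, Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
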